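\documentclass[]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,paralist}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CB}{\mathscr{C}}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\relint}{relint}

\title{A Short Proof of the Classification of Dimension-raising Homomorphisms between Lattices of Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Allgaier and Weisshaupt which determines, for $c\geq 3$, all lattice homomorphisms from the convex bodies of $\E^c$ to those of $\E^{c+1}$. A single argument produces all three dimension-raising types. It needs neither Radon's nor Helly's theorem, nor any result on transversals, and it also covers the case $c=2$.\\ \\
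MSC2020 52A20
\end{abstract}

\section{Introduction}

Gruber \cite{Gr91} showed that for $c\geq 2$ every non-constant endomorphism of the lattice of convex bodies of $\E^c$ comes from an affine bijection. Related classifications are known for bodies with the origin in their interior \cite{BS}, for closed convex cones \cite{Sch}, for closed convex sets \cite{Slo} and for pseudo-cones \cite{XLL}. In each of them the domain and the target have the same dimension.

Gruber asked what happens when the target has larger dimension. Allgaier and Weisshaupt \cite[Theorem 4.4]{AW} gave the answer for the target $\E^{c+1}$, assuming $c\geq 3$. Besides affine embeddings there are three types of non-constant homomorphisms. They send a body to a pyramid, a cylinder or a truncated pyramid over an affine copy of it. In \cite{AW} pyramids are treated by a study of intersecting triangles. For the other two types a hyperplane meeting the images of all points is constructed, by means of Radon's theorem and two transversality theorems derived from Helly's theorem. We know of no other proof, and of no treatment of the case $c=2$.

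We prove the classification for all $c\geq 2$ (Theorem \ref{main}) without separating the three types. In homogeneous coordinates the images of points become cones of dimension at most two. Projection along a suitable vector $e$ turns these cones into rays, which have an affine parametrization. What the projection forgets is one interval for each point of $\E^c$. Preservation of joins makes the upper endpoint of this interval a convex function of the point and the lower endpoint a concave one. Preservation of meets then makes both affine, unless the upper one is identically infinite. The three types appear only when we read off the result.

The following ingredients come from earlier work; they are proved below in the form in which we need them. Proposition \ref{points} and the idea of counting disjoint open sets are due to Gruber \cite[Sections 2.2--2.4]{Gr91}. Lemma \ref{dimension} is a variant of the Dimension Lemma \cite[Lemma 3.8]{AW}. The concurrency of the lines carrying the image segments, and the use of two crossing segments, occur in the proof of \cite[Lemma 6.4]{AW}. The passage from points to bodies follows \cite[Proposition 4.2]{AW}. Homogenization is a standard device. The simplification comes from Lemma \ref{separation}, which lets us project without knowing a transversal hyperplane, and from the convexity argument in Lemma \ref{raising}. Apart from basic convexity, the only result we quote is the fundamental theorem of affine geometry, on which \cite{Gr91} and \cite{AW} rely as well.

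We write $\CB(\E^d)$ for the family of \emph{convex bodies} of $\E^d$, meaning all compact convex subsets, the empty set included. Its lattice operations are
\[
C\wedge D=C\cap D,\qquad C\vee D=\conv(C\cup D).
\]
A \emph{homomorphism} is a map preserving both operations, and hence inclusions. It is \emph{trivial} if it is constant. We abbreviate $\{x\}$ to $x$, so that $x\vee y=[x,y]$. ``Almost all'' refers to Lebesgue measure on $\E^c$, and $\R_+=[0,\infty)$.

\begin{remark}
Sections \ref{sec-prelim} and \ref{sec-dim} provide the tools. In Section \ref{sec-main} we state the theorem and reduce it to Lemmas \ref{preserving} and \ref{raising}, which describe the images of points. These are proved in Sections \ref{sec-preserving} and \ref{sec-raising}. Section \ref{sec-appl} recovers Gruber's theorem.
\end{remark}

\section{Preliminaries}\label{sec-prelim}

We use two standard consequences of the support theorem in finite dimensions. A convex set other than the whole space lies in a closed half-space. If a convex cone is not a linear subspace, then some linear functional is non-negative and not identically zero on it.

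The next result is classical; see \cite{Le58}, and \cite[Lemma 4.1]{XLL} for this formulation.

\begin{theorem}[Fundamental theorem of affine geometry]\label{ftag}
Let $c\geq 2$. An injection $\E^c\to\E^c$ which takes collinear points to collinear points, and whose image is not contained in a line, is affine.
\end{theorem}

\begin{corollary}\label{between}
Let $n\geq c\geq 2$ and let $g:\E^c\to\E^n$ satisfy
\[
z\in[x,y]\iff g(z)\in[g(x),g(y)]\qquad\text{for all }x,y,z\in\E^c.
\]
Then $g$ is injective and affine.
\end{corollary}

\begin{proof}
The case $x=y$ gives injectivity. Three points are collinear exactly when their images are. By induction, $g(\conv S)\subseteq\conv g(S)$ for finite $S$. Since every finite subset of $\E^c$ lies in a simplex with $c+1$ vertices, $g(\E^c)$ lies in a $c$-dimensional flat. So Theorem \ref{ftag} applies.
\end{proof}

\section{Elementary facts and dimension bounds}\label{sec-dim}

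\begin{notation}
In this section and in Sections \ref{sec-preserving} and \ref{sec-raising}, $c\geq 2$ and $\Phi:\CB(\E^c)\to\CB(\E^{c+1})$ is a non-trivial homomorphism. In the $(c+2)$-dimensional space $V=\E^{c+1}\times\R$ put
\[
K(C)=\{0\}\cup\{\lambda(p,1)\mid \lambda>0,\ p\in\Phi(C)\},\qquad W(C)=K(C)-K(C).
\]
Thus $K(C)$ is a closed convex cone, $W(C)$ is its linear hull, and $\dim W(C)=\dim\Phi(C)+1$, where $\dim\emptyset=-1$. The homomorphism property reads
\[
K(C\cap D)=K(C)\cap K(D),\qquad K(C\vee D)=K(C)+K(D).
\]
In particular $W(C\vee D)=W(C)+W(D)$.
\end{notation}

\begin{proposition}\label{points}
$K(x)\subseteq K(C)$ if and only if $x\in C$. In particular $K(x)\neq\{0\}$.
\end{proposition}

\begin{proof}
One direction is clear. Suppose that $K(x)\subseteq K(C)$ and $x\notin C$. Then $K(x)=K(x)\cap K(C)=K(\emptyset)$. For $z\neq x$ and $y=2z-x$ we get $K(z)\subseteq K(x)+K(y)=K(y)$, so $K(z)=K(z)\cap K(y)=K(\emptyset)$. Hence $K(P)=K(\emptyset)$ for all polytopes $P$. Every body lies in a polytope, so $\Phi$ is trivial, a contradiction.
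\end{proof}

\begin{proposition}\label{generic}
Let $C\in\CB(\E^c)$ with $0\leq\dim C\leq c-2$, and let $S$ be a linear subspace of $V$. Then $W(C\vee z)\neq S$ for almost all $z$.
\end{proposition}

\begin{proof}
Let $Z$ be the set of all $z\notin\aff C$ with $W(C\vee z)=S$. For $z\in Z$, the closed set $K(C)$ is a proper subset of $K(C\vee z)$ by Proposition \ref{points}. Hence
\[
U_z=\bigl(\relint K(C\vee z)\bigr)\setminus K(C)
\]
is a non-empty open subset of $S$. If $z,z'\in Z$ and $\aff(C\vee z)\neq\aff(C\vee z')$, then $(C\vee z)\cap(C\vee z')=C$, so $U_z\cap U_{z'}=\emptyset$. A family of disjoint non-empty open subsets of $S$ is countable. Therefore $Z$ is covered by countably many flats of dimension at most $c-1$.
\end{proof}

\begin{lemma}\label{dimension}
Let $x\in\E^c$. Then $\dim W(x)\leq 2$, and $\dim W(x\vee z)\leq 3$ for almost all $z$.
\end{lemma}

\begin{proof}
Put $C_0=\{x\}$ and $C_k=C_{k-1}\vee z_k$ for $k=1,\dots,c-1$, choosing $z_k$ so that $W(C_k)$ differs from both $W(C_{k-1})$ and $V$. By Proposition \ref{generic}, almost every point will do at each step. Then
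\[
W(x)\subsetneq W(C_1)\subsetneq\dots\subsetneq W(C_{c-1})\subsetneq V,
\]
and both bounds follow from $\dim V=c+2$.
\end{proof}

\begin{lemma}\label{separation}
Let $w\neq x$, and suppose that the line through $w$ and $x$ misses $D\in\CB(\E^c)$. Then $K(x)\nsubseteq K(D)+W(w)$. In particular,
\begin{equation}\label{incomparable}
W(x)\nsubseteq W(w)\qquad\text{whenever }x\neq w.
\end{equation}
\end{lemma}

\begin{proof}
We first show that for all such $w,x,D$,
\begin{equation}\label{cancel}
K(x)\cap\bigl(K(D)+W(w)\bigr)\subseteq W(w).
\end{equation}
Let $p=q+k-k'$ with $p\in K(x)$, $q\in K(D)$ and $k,k'\in K(w)$. Since $(w\vee x)\cap(w\vee D)=\{w\}$,
\[
p+k'=q+k\in K(w\vee x)\cap K(w\vee D)=K(w),
\]
and so $p\in W(w)$.

Now suppose that $K(x)\subseteq K(D)+W(w)$. Then $K(x)\subseteq W(w)$ by \eqref{cancel}. Take any $z$ off the line through $w$ and $x$, and put $y=2z-x$. Then $K(z)\subseteq K(y)+K(x)\subseteq K(y)+W(w)$, and the line through $w$ and $z$ misses $y$. Applying \eqref{cancel} to $w,z,\{y\}$ gives $K(z)\subseteq W(w)$. So $W(w\vee z)=W(w)$ for all $z$ off a line, contrary to Proposition \ref{generic}.

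Taking $D=\emptyset$ gives \eqref{incomparable}.
\end{proof}

\section{The main theorem}\label{sec-main}

\begin{theorem}\label{main}
Let $c\geq 2$. For a map $\Phi:\CB(\E^c)\to\CB(\E^{c+1})$ the following are equivalent.
\begin{enumerate}[(A)]
\item $\Phi$ is a non-trivial lattice homomorphism.
\item $\Phi(C)=\bigcup_{x\in C}\Phi(x)$ for all non-empty $C$, and there are a hyperplane $H\subset\E^{c+1}$ and an affine bijection $\phi:\E^c\to H$ such that exactly one of the following holds, with $o$, $v$ and $\gamma$ independent of $x\in\E^c$:
\begin{enumerate}[(i)]
\item $\Phi(\emptyset)=\emptyset$ and $\Phi(x)=\{\phi(x)\}$;
\item $\Phi(\emptyset)=\{o\}$ and $\Phi(x)=[\phi(x),o]$, where $o\notin H$;
\item $\Phi(\emptyset)=\emptyset$ and $\Phi(x)=[\phi(x),\phi(x)+v]$, where $v\nparallel H$;
\item $\Phi(\emptyset)=\emptyset$ and $\Phi(x)=[\phi(x),\gamma\phi(x)+(1-\gamma)o]$, where $o\notin H$ and $\gamma\in(0,1)$.
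\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
The four cases exclude one another, since the images of two distinct points are, respectively, points, intersecting segments, disjoint parallel segments and disjoint non-parallel segments.

(B)$\Rightarrow$(A). In every case $\Phi(x)\cap\Phi(y)=\Phi(\emptyset)\neq\Phi(x)$ for $x\neq y$. So $\Phi$ preserves meets and is not constant. Further, $\Phi(x)=[\phi(x),\beta\phi(x)+u]$ for some fixed $\beta\in[0,1]$ and $u\in\E^{c+1}$. For non-empty $C$, convexity of $\phi(C)$ gives
\[
\Phi(C)=\bigcup_{0\leq\lambda\leq1}\bigl((1-\lambda+\lambda\beta)\phi(C)+\lambda u\bigr)
=\phi(C)\vee\bigl(\beta\phi(C)+u\bigr).
\]
Since affine maps preserve joins and $\Phi(\emptyset)\subseteq\Phi(C)$, the map $\Phi$ preserves joins.

(A)$\Rightarrow$(B). By Lemmas \ref{preserving} and \ref{raising} below, the sets $\Phi(x)$ are given by one of the four formulas. The value of $\Phi(\emptyset)$ follows by intersecting two of them. The union of all $\Phi(x)$ is $H$, or $\conv(H\cup\{o\})$, or a closed slab. Being convex, it contains the image of every polytope, and hence of every body $C$. Therefore
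\[
\Phi(C)=\bigcup_{x\in\E^c}\bigl(\Phi(C)\cap\Phi(x)\bigr)
=\bigcup_{x\in\E^c}\Phi(C\cap\{x\})
=\Phi(\emptyset)\cup\bigcup_{x\in C}\Phi(x).
\]
For non-empty $C$ the term $\Phi(\emptyset)$ is redundant.
\end{proof}

\begin{remark}
The theorem fails for $c=1$, as the homomorphism $C\mapsto\{(x^3,0)\mid x\in C\}$ shows.
\end{remark}

\section{The dimension-preserving case}\label{sec-preserving}

\begin{lemma}\label{preserving}
If every $\Phi(x)$ is a one-point set $\{\phi(x)\}$, then $\phi$ is an affine bijection onto a hyperplane.
\end{lemma}

\begin{proof}
Proposition \ref{points} with $C=[x,y]$ is the hypothesis of Corollary \ref{between} for $\phi$.
\end{proof}

\section{The dimension-raising case}\label{sec-raising}

Throughout this section some $\Phi(x)$ is not a one-point set. By Proposition \ref{points} and Lemma \ref{dimension}, every $W(x)$ has dimension $1$ or $2$. So the set
\[
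G=\{x\in\E^c\mid\dim W(x)=2\}
\]
is non-empty.

\begin{proposition}\label{centre}
There is a non-zero $e\in V$ such that the orthogonal projection $\pi:V\to e^\perp$ satisfies $\dim\pi W(x)\leq1$ and
\begin{equation}\label{faithful}
\pi K(x)\subseteq\pi K(D)\iff x\in D
\end{equation}
for all $x\in\E^c$ and $D\in\CB(\E^c)$.
\end{proposition}

\begin{proof}
Let $z$ lie strictly between two points $x,y\notin G$. By \eqref{incomparable}, $W(z)$ is a proper subspace of the plane $W(x)+W(y)$, so $z\notin G$. Thus the complement of $G$ is convex, and $G$ contains an open half-space.

If $x\in G$, then by Lemma \ref{dimension} and \eqref{incomparable} the planes $W(x)$ and $W(z)$ meet in a line for almost all $z\in G$. So we can fix $x,y\in G$ and $e\neq0$ with $W(x)\cap W(y)=\R e$. For almost all $z\in G$, the plane $W(z)$ meets each of $W(x)$ and $W(y)$ in a line, and $W(x\vee z)\neq W(x\vee y)$ by Proposition \ref{generic}. The two lines must coincide. Otherwise they would span $W(z)$, and the three-dimensional spaces $W(x\vee z)$ and $W(x\vee y)$ would be equal. Hence $e\in W(z)$ for almost all $z\in G$.

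In fact $e\in W(w)$ for every $w\in G$. If not, Lemma \ref{dimension} would give $W(w\vee z)=W(w)+\R e$ for almost all $z\in G$, contrary to Proposition \ref{generic}. This proves the bound on the dimension.

For the non-trivial direction of \eqref{faithful}, let $x$ be any point outside $D$. The lines through $x$ that miss $D$ form a non-empty open set. One of them is therefore not parallel to the boundary of our half-space, and so contains a point $w\in G\setminus\{x\}$. Since $\R e\subseteq W(w)$, Lemma \ref{separation} gives $K(x)\nsubseteq K(D)+\R e$.
\end{proof}

\begin{proposition}\label{rays}
There is an injective affine map $g:\E^c\to e^\perp$, omitting the value $0$, such that $\pi K(x)=\R_+g(x)$ for all $x$.
\end{proposition}

\begin{proof}
The directed union $U=\bigcup_D\pi K(D)$ is the convex cone generated by the sets $\pi K(x)$. If $U$ were a linear subspace, it would be generated as a cone by finitely many vectors. It would then equal some $\pi K(D)$, contrary to \eqref{faithful}. So there is a linear functional $t\geq0$ on $U$ which does not vanish identically on some $\pi K(x)$. As $\dim\pi W(x)\leq1$, it is positive on $\pi K(x)\setminus\{0\}$.

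Let $z\neq x$ and $y=2z-x$. By \eqref{faithful} there is $p\in\pi K(z)\setminus\pi K(y)$. Write $p=p'+p''$ with $p'\in\pi K(x)$ and $p''\in\pi K(y)$. Then $p'\neq0$, so $t(p)>0$.

Consequently every $\pi K(z)$ is a ray, generated by a unique vector $g(z)$ with $t(g(z))=1$. Now \eqref{faithful}, applied to segments $D$, is the hypothesis of Corollary \ref{between} for $g$.
\end{proof}

\begin{lemma}\label{raising}
There are a hyperplane $H\subset\E^{c+1}$ and an affine bijection $\phi:\E^c\to H$ such that the sets $\Phi(x)$ have the form (ii), (iii) or (iv) of Theorem \ref{main}.
\end{lemma}

\begin{proof}
Rescale $e$ so that $e=(u,0)$ or $e=(o,1)$. The set
\[
I(x)=\{r\in\R\mid g(x)+re\in K(x)\}
\]
is a non-empty closed interval. Put $a(x)=\inf I(x)$ and $b(x)=\sup I(x)$. Non-zero vectors of the closed cone $K(x)$ have positive last coordinate, so $-e\notin K(x)$ and $a(x)$ is finite. Also, $b(x)=\infty$ if and only if $e\in K(x)$.

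\medskip\noindent
(1) \emph{Joins.} Let $x\neq y$, $0<\lambda<1$ and $z=\lambda x+(1-\lambda)y$. The vectors $g(x),g(y)$ are linearly independent, and $g(z)=\lambda g(x)+(1-\lambda)g(y)$. So if $g(z)+re$ is the sum of a vector of $K(x)$ and a vector of $K(y)$, these vectors project to $\lambda g(x)$ and $(1-\lambda)g(y)$. Hence
\begin{equation}\label{fibre}
g(z)+re\in K(x\vee y)\iff r\in\lambda I(x)+(1-\lambda)I(y).
\end{equation}
In particular $I(z)\subseteq\lambda I(x)+(1-\lambda)I(y)$, so $b$ and $-a$ are convex. If $b$ is infinite at one point, then by convexity it is infinite at a second point. In that case $e\in K(\emptyset)$ and $b\equiv\infty$.

\medskip\noindent
(2) \emph{Meets.} Suppose that $b$ is finite. Being convex, it is continuous. If $h,k\in\E^c$ are linearly independent, the segments $[z-h,z+h]$ and $[z-k,z+k]$ meet exactly in $z$. By \eqref{fibre},
\[
I(z)=\frac{I(z-h)+I(z+h)}{2}\ \cap\ \frac{I(z-k)+I(z+k)}{2}.
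\]
Comparing upper endpoints, we get
\[
2b(z)=\min\{b(z-h)+b(z+h),\ b(z-k)+b(z+k)\}.
\]
So for fixed $z$ the equation $2b(z)=b(z-h)+b(z+h)$ holds for all $h$ off some line, and by continuity for all $h$. Thus $b$ is affine. The same argument with lower endpoints shows that $a$ is affine, whether or not $b$ is finite.

\medskip\noindent
(3) \emph{Conclusion.} A non-negative affine function on $\E^c$ is constant. Hence $b-a$ is a constant in $[0,\infty]$. For the same reason the last coordinate of $g(x)+a(x)e\in K(x)\setminus\{0\}$ is a constant $\kappa>0$. Define the affine map $\phi$ by
\[
g(x)+a(x)e=\kappa\,(\phi(x),1).
\]
It is injective because $g$ is, so $H=\phi(\E^c)$ is a hyperplane. The projection $\pi$ maps the linear hull of $H\times\{1\}$ onto that of $g(\E^c)$. Both have dimension $c+1$, so the former does not contain $e$. This says that $u\nparallel H$ or $o\notin H$, respectively.

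Put $\rho=(b-a)/\kappa$. The vectors outside $\R e$ are dense in $K(x)$, and they are the positive multiples of
\[
(\phi(x),1)+re,\qquad r\in\R,\quad 0\leq r\leq\rho.
\]
Since $G\neq\emptyset$, we have $\rho>0$. If $e=(u,0)$, then $\rho<\infty$ because $\Phi(x)$ is bounded, and we obtain (iii) with $v=\rho u$. If $e=(o,1)$, then $\Phi(x)$ is the closure of the set of points $(\phi(x)+ro)/(1+r)$ with $r$ as above. This is (ii) if $\rho=\infty$, and (iv) with $\gamma=1/(1+\rho)$ if $\rho<\infty$.
\end{proof}

\section{An application}\label{sec-appl}

\begin{corollary}[Gruber \cite{Gr91}]
For $c\geq2$, every non-trivial endomorphism of $\CB(\E^c)$ has the form $C\mapsto\phi(C)$ with an affine bijection $\phi$ of $\E^c$.
\end{corollary}

\begin{proof}
Regard the target space as a hyperplane of $\E^{c+1}$. Among the cases of Theorem \ref{main}, only (i) has all its values in one hyperplane.
\end{proof}

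\end{document}
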